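\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\JE}{J^{E_8}_{*,*}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vz}{{\boldsymbol{z}}}
\newcommand{\vw}{{\boldsymbol{w}}}
\newcommand{\vn}{{\boldsymbol{n}}}
\newcommand{\vl}{{\boldsymbol{l}}}
\newcommand{\ve}{{\boldsymbol{e}}}
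\newcommand{\vo}{{\boldsymbol{0}}}
\newcommand{\ha}{\hat{a}}
\newcommand{\hb}{\hat{b}}
\newcommand{\hc}{\hat{c}}
\newcommand{\hd}{\hat{d}}

\title{Weyl invariant $E_8$ Jacobi forms\\ and pencils of plane cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sakai's theorem identifying the Weyl invariant
$E_8$ weak Jacobi forms with the joint covariants of a binary quartic
and a binary sextic. The two binary forms are the Aronhold invariants
of the pencil of cubics through nine points of an elliptic curve.
The proof needs no computer calculation and no earlier result on
$E_8$ Jacobi forms.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To an irreducible root system one attaches a bigraded ring of Weyl
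invariant weak Jacobi forms. Wirthm\"uller \cite{Wirthmuller} showed
that this ring is freely generated in every type other than $E_8$, and
Wang \cite{Wang} showed that the remaining ring $\JE$ is not.
Its structure was found by Sakai
\cite[Theorems 4.17 and 4.18]{Sakai24}:
\begin{align}
\JE\ \cong\ \bbC[V_4\oplus V_6\oplus\bbC^2]^{\SL_2(\bbC)}.
\label{eq:main}
\end{align}
Here $V_n$ is the space of binary forms of degree $n$, and a Jacobi form
of weight $k$ and index $m$ corresponds to a covariant of order $k+4m$.

Sakai's proof, the only one we know of, starts from the coefficients
$a_i,b_j$ of the Seiberg--Witten curve of the E-string theory
\cite{EguchiSakai}. They are given by long formulas in nine holomorphic
Jacobi forms \cite{Sakai11}. The proof inverts these formulas in two
coordinate systems and uses the calculation of their $q^0$-terms,
following \cite{Sakai22}. It also rests on a structure theorem of Sun
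and Wang \cite{SunWang}, which is established with the help of Fourier
expansions obtained by computer.

In this paper we prove \eqref{eq:main} without any of these inputs
(Theorem~\ref{thm:main}). Regard the elliptic variable as
$\vz=(z_1,\ldots,z_9)$ with $\sum_iz_i=0$. Let $F$ be the Weierstrass
cubic of modulus $\tau$, and let $G$ be a cubic that meets it at the
nine points $z_i$. A ternary cubic has two basic invariants $S$ and $T$,
of degrees $4$ and $6$. Hence
\begin{align}
f(u,v)=S(uF+vG),\qquad g(u,v)=T(uF+vG)
\label{eq:fg}
\end{align}
are a binary quartic and a binary sextic. We fix the scale of $G$ by a
product of theta functions. The remaining freedom $G\mapsto G+\kappa F$
amounts to $u\mapsto u+\kappa v$, so every semiinvariant of $f$ and $g$
is a well-defined function of $(\tau,\vz)$. This evaluation is the
isomorphism.

The proof has three steps. First, the functions so obtained are Jacobi
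forms (Proposition~\ref{prop:jacobi}). The only transformation law that
takes some work is the invariance under one reflection, which acts on
the pencil as a Cremona transformation. Second, for any irreducible $F$
the ten non-leading coefficients of $f$ and $g$ are algebraically
independent functions of $G$ (Proposition~\ref{prop:indep}). The reason
is that the line bundle $\mathcal{O}(-1)$ on the pencil has no nonzero
section. Since $F$ may be nodal, this one argument covers the cusp
together with all points of the upper half plane. Third, a count of
theta functions shows that there are no further Jacobi forms.

Besides textbook facts on elliptic functions, modular forms, plane
cubics and root systems, we use only the existence of $S$ and $T$, and
Roberts' correspondence between semiinvariants and covariants. The same
argument gives the other main theorem of \cite{Sakai24}, which describes
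$\JE$ as an intersection of two polynomial rings
(Corollary~\ref{cor:intersec}). In Section~\ref{sec:SW}, on which
nothing else depends, we show that our isomorphism is the same map as
Sakai's.

We end the introduction with the origins of the ingredients. Describing
the E-string curve by a cubic pencil is a known idea
\cite{GMS,Mohri,KMNOY}. The closest precedent for our construction is
the work of Mohri \cite{Mohri}, who brings such pencils into Weierstrass
form by means of $S$ and $T$. Expanding a theta product in Weierstrass
functions, as we do to define $G$, is the usual way to construct Jacobi
forms of type $A_n$ (see e.g.~\cite{Bertola}). The realization of
$W(E_8)$ by Cremona transformations is classical \cite{Dolgachev}.
The count of invariant theta functions goes back to Looijenga
\cite{Looijenga} and is also used in \cite{Wang}. For a fixed elliptic
curve, Friedman, Morgan and Witten \cite{FMW} explained Looijenga's
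weighted projective space of type $E_8$ through the coefficients of
$f$ and $g$, using del Pezzo surfaces. Finally, the idea of combining
two normalizations of $u$, one valid for $E_4\ne0$ and the other for
$E_6\ne0$, is taken from \cite{Sakai24}. What we add is the observation
that the pencil alone yields the whole theorem, through
Propositions~\ref{prop:indep} and~\ref{prop:jacobi}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weyl invariant $E_8$ Jacobi forms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we fix notation and bound the number of invariant theta
functions.

We write $\bbH$ for the upper half plane, $q=e^{2\pi i\tau}$ and
$\bbD=\{q\in\bbC\mid|q|<1\}$. Let
$\frh=\{\vz\in\bbC^9\mid\sum_iz_i=0\}$, with the product
$\vz\cdot\vw=\sum_iz_iw_i$, and let $\ve_1,\ldots,\ve_9$ be the
orthogonal projections to $\frh$ of the standard basis vectors.
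The $240$ vectors $\ve_i-\ve_j$ and $\pm(\ve_i+\ve_j+\ve_k)$, with
distinct subscripts, form a root system of type $E_8$. They span the
even unimodular lattice $\Lambda$. The Weyl group $W=W(E_8)$ is
generated by the permutations of the $z_i$ and the reflection $\sigma$
in $\ve_1+\ve_2+\ve_3$:
\begin{align}
(\sigma\vz)_i=
\begin{cases}
z_i-\tfrac23s&(i\le3),\\
z_i+\tfrac13s&(i\ge4),
\end{cases}
\qquad s=z_1+z_2+z_3.
\label{eq:sigma}
\end{align}

\begin{dfn}\label{def:jacobi}
For $k\in\bbZ$ and $m\in\bbZ_{\ge0}$, the space $J^{E_8}_{k,m}$ of
$W(E_8)$-invariant weak Jacobi forms of weight $k$ and index $m$
consists of the holomorphic functions $\varphi$ on $\bbH\times\frh$
such that
\begin{enumerate}
\item[(i)] $\varphi(\tau,w\vz)=\varphi(\tau,\vz)$ for $w\in W$;
\item[(ii)] $\varphi(\tau,\vz+\tau\vn+\vl)
 =e^{-m\pi i(\tau\vn^2+2\vz\cdot\vn)}\varphi(\tau,\vz)$
 for $\vn,\vl\in\Lambda$;
\item[(iii)] $\varphi\bigl(\frac{a\tau+b}{c\tau+d},
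 \frac{\vz}{c\tau+d}\bigr)
 =(c\tau+d)^ke^{m\pi ic\vz^2/(c\tau+d)}\varphi(\tau,\vz)$
 for $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
 \in\SL_2(\bbZ)$;
\item[(iv)] the Fourier expansion of $\varphi$ has no negative powers
 of $q$, that is, $\varphi$ extends holomorphically to $\bbD\times\frh$.
\end{enumerate}
We put $\JE=\bigoplus_{k,m}J^{E_8}_{k,m}$.
\end{dfn}

Let $r(m)$ be the number of monomials of degree $m$ in nine variables of
degrees
\begin{align}
1,\ 2,\ 2,\ 3,\ 3,\ 4,\ 4,\ 5,\ 6.
\label{eq:marks}
\end{align}

\begin{lem}\label{lem:count}
For fixed $\tau\in\bbH$, the holomorphic functions of $\vz$ satisfying
{\rm(i)} and {\rm(ii)} form a space of dimension at most $r(m)$.
\end{lem}
\begin{proof}
For $m=0$ such a function is bounded, hence constant. For $m>0$ expand
it as
$\sum_{\vw\in\Lambda}c(\vw)e^{\pi i\tau\vw^2/m+2\pi i\vw\cdot\vz}$.
By (i) and (ii), $c$ is constant on the orbits of $W\ltimes m\Lambda$.
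Each orbit meets the closed fundamental alcove dilated by $m$. In the
basis of fundamental weights, the lattice points of this alcove are the
$(n_1,\ldots,n_8)\in\bbZ_{\ge0}^8$ with
\[
2n_1+3n_2+4n_3+6n_4+5n_5+4n_6+3n_7+2n_8\le m,
\]
the coefficients being those of the highest root \cite{Bourbaki}.
There are $r(m)$ such points.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariants of binary forms and ternary cubics}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Semiinvariants}

We first describe the right-hand side of \eqref{eq:main}. Write
\begin{align}
f=\sum_{i=0}^4\alpha_iu^{4-i}v^i,\qquad
g=\sum_{j=0}^6\beta_ju^{6-j}v^j.
\end{align}
The ring $\cI$ of semiinvariants consists of the polynomials
$\Phi(\alpha_i,\beta_j)$ that are unchanged when any translation
$u\mapsto u+\kappa v$ is applied to both $f$ and $g$. We give $\alpha_i$
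weight $4-6i$ and index $i$, and $\beta_j$ weight $6-6j$ and index $j$.
The translation is homogeneous if $\kappa$ has weight $-6$ and index
$1$, so $\cI=\bigoplus_{k,m}\cI_{k,m}$ is graded by weight $k$ and index
$m$. It is also graded by the degrees $d_a$ in the $\alpha_i$ and $d_b$
in the $\beta_j$, and
\begin{align}
k+6m=4d_a+6d_b.
\label{eq:degrees}
\end{align}
Roberts' theorem \cite{Roberts} states that setting $(u,v)=(1,0)$ is an
isomorphism from the ring of covariants
$\bbC[V_4\oplus V_6\oplus\bbC^2]^{\SL_2(\bbC)}$ onto $\cI$. The order of
a covariant, i.e.~its degree in $u,v$, is then $4d_a+6d_b-2m=k+4m$.

Let $\ha_i,\hb_j$ be the coefficients of $f,g$ after the translation
with $\kappa=-\alpha_1/(4\alpha_0)$, and $\hc_i,\hd_j$ those after the
translation with $\kappa=-\beta_1/(6\beta_0)$. These are the unique
translates with $\ha_1=0$ and with $\hd_1=0$, so their coefficients are
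translation invariant:
\begin{align}
\ha_i,\hb_j\in\cI[\alpha_0^{-1}],\qquad
\hc_i,\hd_j\in\cI[\beta_0^{-1}].
\end{align}
They have the same weights, indices and degrees as $\alpha_i,\beta_j$.
Every $\Phi\in\cI$ satisfies
\begin{align}
\Phi(\alpha_i,\beta_j)=\Phi(\ha_i,\hb_j)=\Phi(\hc_i,\hd_j).
\label{eq:slice}
\end{align}
Since $\alpha_0$ and $\beta_0$ are coprime in $\bbC[\alpha_i,\beta_j]$,
we also have
\begin{align}
\cI[\alpha_0^{-1}]\cap\cI[\beta_0^{-1}]=\cI.
\label{eq:coprime}
\end{align}

\subsection{Aronhold invariants}

In this subsection we record two properties of $S$ and $T$. A cubic will
mean a cubic form in $(X_1,X_2,X_3)=(X,Y,Z)$. The Weierstrass cubics
\begin{align}
F_{a,b}=Y^2Z-4X^3+aXZ^2+bZ^3\qquad(a,b\in\bbC)
\end{align}
are irreducible, and every irreducible cubic, whether smooth, nodal or
cuspidal, is $\GL_3(\bbC)$-equivalent to one of them. The matrices
$\diag(1,\lambda,\lambda^{-2})$ preserve this family, so the equivalence
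can be chosen in $\SL_3(\bbC)$.

By a classical result of Aronhold \cite{Aronhold}, there are
$\SL_3(\bbC)$-invariant polynomials $S$ and $T$ in the coefficients of a
cubic, homogeneous of degrees $4$ and $6$, which can be scaled so that
\begin{align}
S(F_{a,b})=a,\qquad T(F_{a,b})=b.
\label{eq:ST}
\end{align}
They are constant multiples of the invariants $c_4,c_6$ of \cite{ARVT}.
By homogeneity,
\begin{align}
S(C\circ A)=(\det A)^4S(C),\qquad T(C\circ A)=(\det A)^6T(C)
\label{eq:STdet}
\end{align}
for every cubic $C$ and $A\in\GL_3(\bbC)$.

A cubic that vanishes at the three coordinate points can be written as
\[
C=X_1X_2X_3\Bigl(\gamma+\sum_{i\ne j}\gamma_{ij}X_i/X_j\Bigr).
\]
Its Cremona transform
$C^*=(X_1X_2X_3)^2\,C(X_1^{-1},X_2^{-1},X_3^{-1})$
is the cubic obtained by exchanging each $\gamma_{ij}$ with
$\gamma_{ji}$.

\begin{lem}\label{lem:cremona}
$S(C^*)=S(C)$ and $T(C^*)=T(C)$.
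\end{lem}
\begin{proof}
Let $\gamma^n\prod\gamma_{ij}^{n_{ij}}$ be a monomial occurring in
$S(C)$ or $T(C)$. We show that its image under $*$ occurs with the same
coefficient. Invariance under the diagonal matrices of $\SL_3(\bbC)$
gives $n_{12}-n_{21}=n_{23}-n_{32}=n_{31}-n_{13}$. If this number is
zero, the monomial is fixed by $*$. Otherwise the monomial is the
product of $\gamma^n$, a positive power of
$\gamma_{12}\gamma_{23}\gamma_{31}$ or of
$\gamma_{21}\gamma_{32}\gamma_{13}$, and some factors
$\gamma_{ij}\gamma_{ji}$. As the degree is at most $6$, there is at most
one factor of the last kind. Hence $*$ acts on the monomial as the
transposition $X_i\leftrightarrow X_j$ does (as any transposition does,
if there is no such factor). Transpositions preserve $S$ and $T$ by
\eqref{eq:STdet}.
\end{proof}

\begin{lem}\label{lem:tangent}
If $C$ is irreducible, the infinitesimal action $\xi\mapsto\xi\cdot C$
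is an isomorphism from $\mathfrak{sl}_3(\bbC)$ onto
$\ker dS_C\cap\ker dT_C$.
\end{lem}
\begin{proof}
We may assume $C=F_{a,b}$. Modulo $XZ^2$ and $Z^3$, the images of a
basis of $\mathfrak{sl}_3(\bbC)$ are
\begin{align*}
Z\partial_XC&\equiv-12X^2Z,&
X\partial_YC&\equiv2XYZ,\\
Z\partial_YC&\equiv2YZ^2,&
Y\partial_XC&\equiv-12X^2Y+aYZ^2,\\
X\partial_ZC&\equiv XY^2+2aX^2Z,&
Y\partial_ZC&\equiv Y^3+2aXYZ+3bYZ^2,\\
(Y\partial_Y-Z\partial_Z)C&\equiv Y^2Z,&
(X\partial_X-Z\partial_Z)C&\equiv-12X^3-Y^2Z.
\end{align*}
Read row by row, each entry contains a monomial absent from the earlier
ones. So these eight cubics, together with $XZ^2$ and $Z^3$, form a
basis of the space of cubics. The map $(dS_C,dT_C)$ kills the first
eight by invariance, and sends the last two to $(1,0)$ and $(0,1)$ by
\eqref{eq:ST}.
\end{proof}

\subsection{Invariants of a pencil}

For cubics $F,G$ and $\Phi\in\cI$, let $\Phi[F,G]$ be the value of
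$\Phi$ at the binary forms \eqref{eq:fg}. Note that $\alpha_0=S(F)$ and
$\beta_0=T(F)$. For $\Phi\in\cI_{k,m}$ and $\lambda,\mu\ne0$ we have
\begin{align}
\Phi[\lambda F,\mu G+\kappa F]&=\lambda^{k+5m}\mu^m\,\Phi[F,G],
\label{eq:rule1}\\
\Phi[F\circ A,G\circ A]&=(\det A)^{k+6m}\,\Phi[F,G].
\label{eq:rule2}
\end{align}
Indeed, adding a multiple of $F$ to $G$ translates $u$, and the
exponents can be read off from the individual $\alpha_i$ and $\beta_j$.

The next proposition is the key to our proof.

\begin{prop}\label{prop:indep}
Let $F$ be any irreducible cubic. Then
$\alpha_1,\ldots,\alpha_4,\beta_1,\ldots,\beta_6$, regarded through
\eqref{eq:fg} as polynomials in the ten coefficients of $G$, are
algebraically independent.
\end{prop}
\begin{proof}
It suffices to find one $G$ at which the map $\bbC^{10}\to\bbC^{10}$
defined by these polynomials has injective differential. The reducible
cubics, being products of a line and a conic, form a closed subvariety
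of $\bbP^9$ of dimension at most $2+5=7$. A general line through $F$
misses it. We can therefore choose $G$ so that $uF+vG$ is irreducible
for all $(u,v)\ne(0,0)$.

Let $H$ lie in the kernel of the differential at $G$. Differentiating
\eqref{eq:fg} in the direction $H$ and cancelling a factor $v$, we get
\[
dS_{uF+vG}(H)=dT_{uF+vG}(H)=0
\]
identically in $u,v$. By Lemma~\ref{lem:tangent}, for each
$(u,v)\ne(0,0)$ there is a unique $\xi(u,v)\in\mathfrak{sl}_3(\bbC)$
with
\[
H=\xi(u,v)\cdot(uF+vG).
\]
The function $\xi$ is holomorphic by Cramer's rule, and homogeneous of
degree $-1$ by uniqueness. Thus $u\xi$ is holomorphic on $\bbP^1$ and
vanishes at $u=0$. It follows that $\xi=0$, and hence $H=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pencil through nine points and isomorphism}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

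\subsection{Construction of the pencil}

In this subsection we attach a pair of cubics to each point of
$\bbD\times\frh$. From now on we set
\begin{align}
a_0=\frac{E_4}{12},\qquad b_0=\frac{E_6}{216},\qquad F=F_{a_0,b_0}.
\end{align}
The curve $F=0$ is parametrized by the column vector
$p(t)=(x(t),y(t),1)^{\mathsf T}$, where $x,y$ are the rescaled
Weierstrass functions of Appendix~\ref{app:functions}. Since $F$ is
irreducible, a cubic that vanishes on $p(t)$ for all $t$ is a multiple
of $F$.

Let $\vartheta$ be the odd theta function \eqref{eq:theta}. For
$\vz\in\frh$, the product $\prod_i(\vartheta(t-z_i)/\vartheta(t))$ is an
elliptic function of $t$ whose only possible pole is at $t=0$, of order
at most $9$. A basis of such functions is
\[
1,\ x,\ y,\ x^2,\ xy,\ y^2,\ x^2y,\ xy^2,\ y^3,
\]
with pole orders $0,2,3,\ldots,9$. Hence there is a unique cubic $G$
without $X^3$ term such that
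\begin{align}
G(p(t))=-4\prod_{i=1}^9\frac{\vartheta(t-z_i)}{\vartheta(t)}.
\label{eq:G}
\end{align}
(The factor $-4$ serves only to match the conventions of
\cite{Sakai24}.) The coefficients of $G$ are found from the Laurent
expansion at $t=0$ by solving a triangular linear system. Its entries
and right-hand side are holomorphic on $\bbD\times\frh$, and its
diagonal entries are nonzero constants. So $G$ is holomorphic on
$\bbD\times\frh$, and \eqref{eq:G} persists at $q=0$. At $\vz=\vo$ we
have $G=-4Z^3$, and \eqref{eq:ST} gives
\begin{align}
f=a_0u^4,\qquad g=b_0u^6-4u^5v\qquad(\vz=\vo).
\label{eq:origin}
\end{align}

\begin{lem}\label{lem:dense}
For each fixed $q\in\bbD$, the cubics $\mu G+\kappa F$ with
$(\mu,\kappa,\vz)\in\bbC^\times\times\bbC\times\frh$ are Zariski dense
in the space of all cubics.
\end{lem}
\begin{proof}
By \eqref{eq:G}, the cubic $\mu G+\kappa F$ determines the zeros of
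$\prod_i\vartheta(t-z_i)$. This leaves countably many choices for $\vz$,
each of which fixes $\mu$ and $\kappa$. A holomorphic map between
ten-dimensional manifolds with countable fibers has rank ten somewhere,
so its image contains a nonempty open set.
\end{proof}

\subsection{Transformation laws}

For $\Phi\in\cI$ we define a function of $(\tau,\vz)$ by
\begin{align}
\rho(\Phi)=\Phi[F,G].
\end{align}

\begin{prop}\label{prop:jacobi}
If $\Phi\in\cI_{k,m}$, then $\varphi=\rho(\Phi)$ belongs to
$J^{E_8}_{k,m}$.
\end{prop}
\begin{proof}
Both $F$ and $G$ are holomorphic on $\bbD\times\frh$, which gives
condition (iv) of Definition~\ref{def:jacobi}.

\medskip\noindent
\emph{Modularity.}
Put $\nu=c\tau+d$ and $D=\diag(\nu^2,\nu^3,1)$, and let $F',G'$ be the
cubics at $\bigl((a\tau+b)/\nu,\vz/\nu\bigr)$. By \eqref{eq:modular} and
the identity $\sum_i(t-z_i)^2-9t^2=\vz^2$,
\[
F'\circ D=\nu^6F,\qquad G'\circ D=e^{\pi ic\vz^2/\nu}G.
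\]
Then \eqref{eq:rule1} and \eqref{eq:rule2} give
\[
\nu^{5(k+6m)}\Phi[F',G']=\nu^{6(k+5m)}e^{m\pi ic\vz^2/\nu}\Phi[F,G],
\]
which is (iii).

\medskip\noindent
\emph{Weyl invariance.}
The cubic $G$ is symmetric in the $z_i$, so only the reflection
\eqref{eq:sigma} has to be treated. By the identity theorem we may fix
$\tau$ with $a_0b_0\ne0$ and take $\vz$ generic and close to $\vo$.
In this part of the proof a prime refers to $\vz'=\sigma\vz$.

We first move $p(z_1),p(z_2),p(z_3)$ to the coordinate points. Put
\[
M=\prod_{i=1}^3\vartheta(t-z_i),\qquad
N=\prod_{i=1}^3\vartheta(t+s-z_i),\qquad
\chi_i(t)=M\,\frac{\vartheta(t+s-z_i)}{\vartheta(t-z_i)}
\]
for $i=1,2,3$. Each $\chi_i/\vartheta^3$ is elliptic, with a pole of
order at most $3$ at $t=0$ and no other. Hence
$\chi(t)=\vartheta(t)^3L\,p(t)$ for a matrix $L$ independent of $t$.
The matrix $(\chi_i(z_j))_{i,j\le3}$ is diagonal, with determinant
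$-\vartheta(s)^3\delta^2$, where
$\delta=\prod_{i<j\le3}\vartheta(z_i-z_j)$. Comparison with
\eqref{eq:FS} gives $\det L=-\vartheta(s)^2\delta/K$. Since $s'=-s$ and
$\delta'=\delta$, we obtain
\begin{align}
\det L'=\det L\ne0.
\label{eq:detL}
\end{align}
Define
\[
F_1=F\circ L^{-1},\quad G_1=G\circ L^{-1},\qquad
F_2=F\circ(L')^{-1},\quad G_2=G'\circ(L')^{-1}.
\]
Then $F_1(\chi(t))=0$ and $G_1(\chi(t))=-4\prod_{i=1}^9\vartheta(t-z_i)$,
and likewise for $F_2,G_2,\chi',\vz'$. Taking $t=z_1,z_2,z_3$, we see
that $F_1$ and $G_1$ vanish at the coordinate points.

Next we apply the Cremona transformation. With $t'=t+s/3$,
\eqref{eq:sigma} gives
\[
t'-z'_i=t+s-z_i,\quad t'+s'-z'_i=t-z_i\quad(i\le3),\qquad
t'-z'_i=t-z_i\quad(i\ge4).
\]
Hence $\chi_i(t)\chi'_i(t')=MN$ and $\prod_i\chi'_i(t')=MN^2$. Every
cubic $C$ through the coordinate points therefore satisfies
\[
C^*(\chi'(t'))=\frac NM\,C(\chi(t)).
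\]
In particular $F_1^*$ and $G_1^*-G_2$ vanish on $\chi'(t')$, so that
\[
F_1^*=\lambda F_2,\qquad G_1^*=G_2+\kappa F_2
\]
for some $\lambda,\kappa\in\bbC$. By Lemma~\ref{lem:cremona} and
\eqref{eq:detL}, the cubics $F_1^*$ and $F_2$ have the same values of
$S$ and of $T$, and these are nonzero. Thus $\lambda^4=\lambda^6=1$,
i.e.~$\lambda=\pm1$. The same lemma, applied to $uF_1+vG_1$, gives
$\Phi[F_1,G_1]=\Phi[F_1^*,G_1^*]$. By \eqref{eq:rule1},
\eqref{eq:rule2} and \eqref{eq:detL} this reads
\begin{align}
\varphi(\tau,\vz)=\lambda^{k+5m}\varphi(\tau,\sigma\vz).
\label{eq:sign}
\end{align}

The sign $\lambda$ does not depend on $\Phi$. Take
$\Phi=3\alpha_1\beta_0-2\alpha_0\beta_1\in\cI_{4,1}$. Then $k+5m$ is
odd, and $\varphi(\tau,\vo)=8a_0\ne0$ by \eqref{eq:origin}. So
\eqref{eq:sign} forces $\lambda=1$ for $\vz$ close to $\vo$. This
proves (i).

\medskip\noindent
\emph{Quasi-periodicity.}
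If $\vn,\vl\in\bbZ^9\cap\frh$, then by \eqref{eq:quasi} the shift
$\vz\mapsto\vz+\tau\vn+\vl$ multiplies $G$ by
$e^{-\pi i(\tau\vn^2+2\vz\cdot\vn)}$, and (ii) follows from
\eqref{eq:rule1}. The pairs $(\vn,\vl)$ for which (ii) holds form a
subgroup of $\Lambda\times\Lambda$, which is $W$-stable by (i). Since
the $W$-orbit of $\ve_1-\ve_2\in\bbZ^9\cap\frh$ spans $\Lambda$, this
subgroup is all of $\Lambda\times\Lambda$.
\end{proof}

\subsection{Isomorphism}

We now have a homomorphism of bigraded rings $\rho:\cI\to\JE$ with
$\rho(\alpha_0)=a_0$ and $\rho(\beta_0)=b_0$. It remains to see that it
is bijective. Extend $\rho$ by inverting these elements, and put
\begin{align}
a_i=\rho(\ha_i),\qquad b_j=\rho(\hb_j),\qquad
c_i=\rho(\hc_i),\qquad d_j=\rho(\hd_j).
\label{eq:abcd}
\end{align}
The $a_i,b_j$ are Jacobi forms divided by powers of $a_0$, and the
$c_i,d_j$ are Jacobi forms divided by powers of $b_0$. We have
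$a_1=d_1=0$, $c_0=a_0$ and $d_0=b_0$. The indices of
$a_2,a_3,a_4,b_1,\ldots,b_6$ are the numbers \eqref{eq:marks}, and so
are those of $c_1,\ldots,c_4,d_2,\ldots,d_6$.

\begin{lem}\label{lem:basis}
At every $q\in\bbD$ with $a_0\ne0$, the $r(m)$ monomials of index $m$ in
$a_2,a_3,a_4,b_1,\ldots,b_6$ are linearly independent functions of
$\vz$. The same holds for $c_1,\ldots,c_4,d_2,\ldots,d_6$ at every
$q\in\bbD$ with $b_0\ne0$.
\end{lem}
\begin{proof}
Suppose that a linear combination $Q(a_2,\ldots,b_6)$ of these monomials
vanishes for all $\vz$ at the given $q$. The element
$\hat Q=Q(\ha_2,\ldots,\hb_6)$ of $\cI[\alpha_0^{-1}]$ has index $m$, so
\[
\hat Q[F,\mu G+\kappa F]=\mu^m\hat Q[F,G]=0.
\]
By Lemma~\ref{lem:dense}, the polynomial $H\mapsto\hat Q[F,H]$ vanishes
on all cubics $H$. By Proposition~\ref{prop:indep}, $\hat Q$ becomes the
zero polynomial in $\alpha_1,\ldots,\alpha_4,\beta_1,\ldots,\beta_6$
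when $\alpha_0,\beta_0$ are given the values $a_0(q),b_0(q)$. Setting
$\alpha_1=0$ turns $\ha_i,\hb_j$ into $\alpha_i,\beta_j$, so $Q=0$.
For the second statement use $\hc_i,\hd_j$ and set $\beta_1=0$.
\end{proof}

We can now prove Sakai's theorem.

\begin{thm}\label{thm:main}
The functions $a_0,a_2,a_3,a_4,b_0,\ldots,b_6$ are algebraically
independent, and so are $c_0,\ldots,c_4,d_0,d_2,\ldots,d_6$. The map
\[
\rho:\cI\to\JE,\qquad
\Phi(\alpha_i,\beta_j)\mapsto\Phi(a_i,b_j)=\Phi(c_i,d_j)
\]
is an isomorphism of bigraded rings. Its inverse is the substitution
$a_i\mapsto\ha_i$, $b_j\mapsto\hb_j$, and it matches the degrees in
$\alpha_i$ and $\beta_j$ with those in $a_i$ and $b_j$. Consequently
\[
\JE\ \cong\ \bbC[V_4\oplus V_6\oplus\bbC^2]^{\SL_2(\bbC)},
\]
where forms of weight $k$ and index $m$ go to covariants of order
$k+4m$.
\end{thm}
\begin{proof}
The two expressions for $\rho(\Phi)$ come from \eqref{eq:slice}. Let
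$P_1,\ldots,P_{r(m)}$ be the monomials of index $m$ in
$a_2,a_3,a_4,b_1,\ldots,b_6$, and let $k_l$ be the weight of $P_l$.

A relation of index $m$ among the $a_i,b_j$ has the form
$\sum_lh_l(a_0,b_0)P_l=0$ with polynomials $h_l$. By
Lemma~\ref{lem:basis} each $h_l(a_0,b_0)$ vanishes, and so $h_l=0$
because $E_4,E_6$ are algebraically independent. The same applies to the
$c_i,d_j$. If $\rho(\Phi)=0$, it follows that $\Phi$ vanishes on
$\alpha_1=0$, and then $\Phi=0$ by \eqref{eq:slice}. Thus $\rho$ is
injective, and so is its extension to
$\cI[\alpha_0^{-1},\beta_0^{-1}]$.

Let $\varphi\in J^{E_8}_{k,m}$. By Lemmas~\ref{lem:count}
and~\ref{lem:basis}, for each $\tau\in\bbH$ with $a_0\ne0$ there are
unique numbers $h_l(\tau)$ with
\begin{align}
\varphi(\tau,\vz)=\sum_{l=1}^{r(m)}h_l(\tau)P_l(\tau,\vz).
\label{eq:expand}
\end{align}
By uniqueness, $h_l$ transforms under $\SL_2(\bbZ)$ with weight $k-k_l$.
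Take any $q_0\in\bbD$ with $a_0(q_0)\ne0$; the cusp $q_0=0$ is allowed.
By Lemma~\ref{lem:basis} there are points $\vz_1,\ldots,\vz_{r(m)}$ of
$\frh$ such that the matrix $(P_l(\tau,\vz_n))_{l,n}$ is invertible at
$q_0$. Evaluating \eqref{eq:expand} at these points and applying
Cramer's rule, we find that $h_l$ is meromorphic on $\bbD$ and
holomorphic at $q_0$. Its poles therefore lie at the zeros of $E_4$,
which form a single $\SL_2(\bbZ)$-orbit. For large $n$, $a_0^nh_l$ is
then a holomorphic modular form, hence a polynomial in $a_0,b_0$.
This shows that $\varphi\in\rho(\cI[\alpha_0^{-1}])$.

The same argument with $c_i,d_j$ and $E_6$ shows that
$\varphi\in\rho(\cI[\beta_0^{-1}])$. Injectivity and \eqref{eq:coprime}
now give $\varphi\in\rho(\cI)$, so $\rho$ is surjective. The description
of the inverse follows from \eqref{eq:abcd}, and both substitutions
visibly preserve degrees. The last assertion follows from Roberts'
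theorem.
\end{proof}

The description of $\JE$ in \cite[Theorem 3.13]{Sakai24} follows at
once.

\begin{cor}\label{cor:intersec}
$\JE=\bbC[a_0,a_2,a_3,a_4,b_0,\ldots,b_6]\cap
\bbC[c_0,\ldots,c_4,d_0,d_2,\ldots,d_6]$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, both polynomial rings contain $\JE$. They lie
in $\rho(\cI[\alpha_0^{-1}])$ and $\rho(\cI[\beta_0^{-1}])$
respectively, so \eqref{eq:coprime} gives the reverse inclusion.
\end{proof}

\begin{rem}
As Sakai observed, \eqref{eq:main} implies that $\JE$ is finitely
generated and carries Olive's $194$ generating covariants \cite{Olive}
to minimal generators of $\JE$. Since the order of a covariant is
non-negative, it also gives the bound $k\ge-4m$ conjectured in
\cite{SunWang}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with the Seiberg--Witten curve}\label{sec:SW}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

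The functions $a_i,b_j$ are defined in \cite{Sakai24} by explicit
formulas and in this paper by \eqref{eq:abcd}. In this section we show
that the location of their poles leaves no room for a difference.
Let $\Theta=\sum_{\vw\in\Lambda}q^{\vw^2/2}e^{2\pi i\vw\cdot\vz}$, so
that $\Theta(\tau,\vo)=E_4$.

\begin{prop}\label{prop:unique}
Let $a'_i,b'_j\in\JE[a_0^{-1}]$ have the same weights and indices as
$\alpha_i,\beta_j$, with
\[
a'_0=a_0,\qquad b'_0=b_0,\qquad a'_1=0,\qquad b'_1=-4\Theta/E_4.
\]
Suppose that the coefficients $c'_i,d'_j$ obtained from them by the
translation with $\kappa=-b'_1/(6b_0)$ lie in $\JE[b_0^{-1}]$.
Then $a'_i=a_i$ and $b'_j=b_j$ for all $i,j$.
\end{prop}
\begin{proof}
Since $r(1)=1$, Lemma~\ref{lem:count} and \eqref{eq:origin} give
$b_1=-4\Theta/E_4=b'_1$. So both families are translated by the same
$\kappa$. Suppose that they agree in all indices below $n$, where
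$n\ge2$. Then $b'_n-b_n=d'_n-d_n$. This difference lies in
$\JE[a_0^{-1}]\cap\JE[b_0^{-1}]=\rho(\cI)$ and has $k+6m=6$.
By \eqref{eq:degrees}, the corresponding semiinvariant is a multiple of
$\beta_n$. As $\beta_n$ is not translation invariant, the multiple is
zero. If $n\le4$, the same argument with $k+6m=4$ and $\alpha_n$ gives
$a'_n=a_n$.
\end{proof}

The explicit coefficients of the Seiberg--Witten curve satisfy these
hypotheses, by \cite[Propositions 3.1 and 3.7, Appendix A]{Sakai24}.
They therefore coincide with \eqref{eq:abcd}, and $\rho^{-1}$ is Sakai's
map $\psi_J$. This identification is the only place where we appeal to
a statement of \cite{Sakai24}.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Special functions}\label{app:functions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We list the standard formulas used above; see \cite[Chapters XX and
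XXI]{WW}. The Eisenstein series $E_4,E_6$ have constant term $1$.
With $\zeta=e^{2\pi it}$ we put
\begin{align}
\vartheta(t)=\sin(\pi t)\prod_{n=1}^\infty
 (1-q^n\zeta)(1-q^n\zeta^{-1}),
\label{eq:theta}
\end{align}
which is Jacobi's $\vartheta_1$ up to a factor independent of $t$.
It is odd, has simple zeros exactly on $\bbZ+\tau\bbZ$ (on $\bbZ$ if
$q=0$), and satisfies
\begin{align}
\vartheta(t+n\tau+l)=(-1)^{n+l}e^{-\pi i(n^2\tau+2nt)}\vartheta(t)
\qquad(n,l\in\bbZ).
\label{eq:quasi}
\end{align}

Let $\wp$ be the Weierstrass function of $\bbZ+\tau\bbZ$, and set
$x=\wp/(2\pi)^2$ and $y=\partial_t\wp/(2\pi)^3$. Then
$y^2=4x^3-\frac{E_4}{12}x-\frac{E_6}{216}$ and
\[
x=\frac1{4\sin^2\pi t}-\frac1{12}
 -\sum_{n=1}^\infty\left(\frac{q^n\zeta}{(1-q^n\zeta)^2}
 +\frac{q^n\zeta^{-1}}{(1-q^n\zeta^{-1})^2}
 -\frac{2q^n}{(1-q^n)^2}\right).
\]
In particular $\vartheta,x,y$ are defined for all $q\in\bbD$. The
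functions $\vartheta/t$, $t^2x$ and $t^3y$ of $(q,t)$ are holomorphic
and nonzero near $\bbD\times\{0\}$, and the last two are constant on
$t=0$. For
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\SL_2(\bbZ)$ and $\nu=c\tau+d$, the substitution
$(\tau,t)\mapsto\bigl((a\tau+b)/\nu,t/\nu\bigr)$ acts by
\begin{align}
x\mapsto\nu^2x,\qquad y\mapsto\nu^3y,\qquad
\vartheta\mapsto\varepsilon\,e^{\pi ict^2/\nu}\vartheta,
\label{eq:modular}
\end{align}
where $\varepsilon\ne0$ is independent of $t$.

Finally, for $p=(x,y,1)^{\mathsf T}$ the Frobenius--Stickelberger
formula reads
\begin{align}
\det\bigl(p(z_1),p(z_2),p(z_3)\bigr)
=K\,\frac{\vartheta(z_1+z_2+z_3)\prod_{i<j\le3}\vartheta(z_i-z_j)}
         {\vartheta(z_1)^3\vartheta(z_2)^3\vartheta(z_3)^3},
\label{eq:FS}
\end{align}
where $K\ne0$ depends only on $\tau$. It holds because the two sides
are elliptic in each $z_i$ and have the same divisor.

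\end{document}
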